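\documentclass[reqno]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\arxiv}[1]{\href{http://arxiv.org/abs/#1}{arXiv:#1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\inn}{\operatorname{int}}
\newcommand{\lmin}{\lambda_k^{\min}}

\title{Optimal measures for higher eigenvalues on a metric graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We describe the probability measures which minimize the $k$-th Laplace eigenvalue of a compact metric graph, for arbitrary $k$. Every such measure is finitely supported, and its atoms are the reflection points of a billiard in a Euclidean ball. The number of atoms is at most $k(k+3)/2$, and it exceeds $k+1$ by at most twice the number of edges.

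Naderi and Nicolussi conjectured that $k+1$ atoms always suffice. We disprove this conjecture: the number of additional atoms can be proportional to the number of edges, so that our bound has the correct order. In contrast, all optimal measures have exactly $k+1$ atoms if the graph is a tree, and on every graph once $k$ passes an explicit threshold. In both cases we obtain an exact formula for the optimal eigenvalue, which extends the resistance formula for $k=1$.
\end{abstract}

\section{Introduction}

Let $G$ be a compact metric graph, viewed as a network of strings, and distribute a unit mass on it according to a measure $\mu$. The vibrations of the network are governed by the equation
\begin{equation}\label{eq:EV}
\Delta f=\lambda f\mu,
\end{equation}
where $\Delta$ is the non-negative Laplacian with Kirchhoff conditions. A basic problem, on graphs as well as on domains and manifolds, is to describe the measures for which the $k$-th eigenvalue is extremal.

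For a single string whose density obeys pointwise bounds, the answer is due to Krein~\cite{krein}. On a closed surface one maximizes the eigenvalue, and Kokarev~\cite{kokarev} formulated this problem for general measures. Here the optimal measures are understood for every $k$: apart from finitely many points at which spheres bubble off, they are energy densities of harmonic maps into spheres~\cite{ei,knpp,petrides}. In dimension one, the meaningful problem is to minimize~\cite{cp}. On metric graphs, Band and L\'evy~\cite{bl} optimized the spectral gap over the edge lengths, and Cao~\cite{cao} related critical pairs of lengths and smooth densities to geodesic nets.

\smallskip

The problem for arbitrary measures on a fixed metric graph was introduced by Naderi and Nicolussi~\cite{nn}. Writing $H_\mu$ for the operator behind~\eqref{eq:EV}, they showed that
\[
\lmin(G):=\min_{\mu(G)=1}\lambda_k(H_\mu)
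\]
exists and obeys a Weyl law. We call the minimizers \emph{optimal measures}. They were determined in~\cite{nn} in two cases. For $k=1$ they have two atoms, and
\begin{equation}\label{eq:resistance}
\lambda_1^{\min}(G)=\frac{4}{\diam_r(G)},
\end{equation}
where $r$ is the resistance metric. On an interval they have $k+1$ equidistant atoms. For the general case, \cite[Conjecture~1]{nn} predicts that an optimal measure is obtained by placing one atom in each piece of a spectral minimal partition of $G$ into $k+1$ pieces. In particular, it asserts that some optimal measure has $k+1$ atoms. To our knowledge, it was not known whether optimal measures for $k\ge2$ are discrete at all.

This paper describes the optimal measures for all $G$ and all $k$, and settles the conjecture.

\subsection*{The structure of optimal measures}
Our first main result (Theorems~\ref{thm:finite} and~\ref{thm:edges}) states that every optimal measure $\mu$ is finitely supported, with
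\begin{equation}\label{eq:main}
k+1\le\#\supp\mu\le\min\Big\{\frac{k(k+3)}{2},\ k+1+2\,\#E\Big\},
\end{equation}
where $E$ is the edge set of $G$. Thus every optimal Laplacian is a Dirichlet-to-Neumann operator of a finite subset of $G$.

The role of the harmonic maps is played by billiards (Theorem~\ref{thm:billiard}). Suitable $k$-th eigenfunctions map $G$ into a Euclidean unit ball in such a way that each edge becomes a billiard trajectory, which is reflected precisely at the atoms. The key to the second bound in~\eqref{eq:main} is that a trajectory with many reflections must be almost diametral (Proposition~\ref{prop:angle}).

\subsection*{The conjecture}
Our second main result (Theorem~\ref{thm:counter}) is that the conjecture is false. For an absolute constant $c>0$, we construct graphs $G$ and arbitrarily large $k\le\#E$ such that every optimal measure satisfies
\[
\#\supp\mu\ge k+1+c\,\#E .
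\]
Hence the term $2\,\#E$ in~\eqref{eq:main} is sharp up to the constant. On these graphs, measures with $k+1$ atoms even miss the optimal eigenvalue by a fixed factor.

On the other hand, the predicted number of atoms is correct in two general situations. On trees, the conjecture holds in full (Theorem~\ref{thm:trees}). On an arbitrary graph with total length $L$ and shortest edge length $\ell_{\min}$, all optimal measures have exactly $k+1$ atoms as soon as
\begin{equation}\label{eq:threshold}
k\ge1000\,(\#E)^2\,\frac{L}{\ell_{\min}}
\end{equation}
(Theorem~\ref{thm:large}). In both situations we obtain (Corollary~\ref{cor:formula})
\begin{equation}\label{eq:formula}
\lmin(G)=\min_{\#X=k+1}\ \max_u\ \int_G|u'|^2\,dx,
\end{equation}
where $u\colon G\to\R^{k+1}$ ranges over the maps which are harmonic outside $X$ and send $X$ to the unit sphere. For $k=1$, the right-hand side is that of~\eqref{eq:resistance}. Our results do not decide whether $\#\supp\mu=O(k)$ with a constant independent of $G$.

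\smallskip

Several ingredients have predecessors. The dimension count leading to $k(k+3)/2$ is the one which bounds the number of contact points in John's theorem~\cite{john}. The billiard is produced by a separation argument familiar from extremal metrics~\cite{ei}. The deformation in Proposition~\ref{prop:angle} is in the spirit of Mahler's treatment of the volume product of polygons~\cite{mahler}. Lemma~\ref{lem:tree} is a variant of a result of Miclo~\cite{miclo} on Markov processes on trees, and the shift of the index in Theorem~\ref{thm:trees} parallels the nodal bound of~\cite{berkolaiko}. For spectral partitions of metric graphs in general, see~\cite{kklm}.

\subsection*{Structure of the paper}
In Section~\ref{sec:prelim} we fix notation and restate the problem as a minimization of mass. Finiteness of the support and the billiard description are proved in Section~\ref{sec:billiards}. Section~\ref{sec:number} counts the atoms, first for all $k$ and then for large $k$. Trees and formula~\eqref{eq:formula} are treated in Section~\ref{sec:trees}, and the counterexamples in Section~\ref{sec:counter}.

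\section{Preliminaries}\label{sec:prelim}

\subsection{Metric graphs and their Laplacians}
Throughout, $k\ge1$ and $G$ is a compact connected metric graph. We fix an essential model $(V,E,\ell)$. That is, no vertex has degree two, unless $G$ is a circle, in which case there is one vertex and one loop. Points outside $V$ have degree two, and a \emph{leaf} is a vertex of degree one. An edge $e$ is identified with $[0,\ell(e)]$, so that a loop also has two ends. We write $L=\sum_e\ell(e)$ and $\beta=\#E-\#V+1$.

The space $H^1(G)$ consists of the continuous, edgewise $H^1$ functions $f\colon G\to\R$, and
\[
q(f,g)=\int_Gf'g'\,dx,\qquad q(f)=q(f,f).
\]
For vector-valued functions, $q$ is summed over the components. If $\Omega\subset G$ is open, $H^1_0(\Omega)$ is the subspace of functions vanishing outside $\Omega$. We call $f$ \emph{harmonic} on $\Omega$ if $q(f,g)=0$ for all $g\in H^1_0(\Omega)$.

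Measures are finite, non-zero, positive Borel measures. The operator $H_\mu$ in $L^2(G,\mu)$ is generated by the restriction of $q$ to the functions which are harmonic outside $\supp\mu$. We use the following facts from~\cite[Sections~3 and~4]{nn}. The spectrum of $H_\mu$ consists of eigenvalues $0=\lambda_0<\lambda_1\le\dots$, with the convention $\lambda_k=\infty$ if $\#\supp\mu\le k$. An eigenfunction $f$ for $\lambda$ satisfies $q(f,g)=\lambda\int fg\,d\mu$ for all $g\in H^1(G)$. Finally, the minimum defining $\lmin(G)$ is attained.

\subsection{Extremal measures}
It is convenient to normalize the eigenvalue instead of the mass. Set
\[
Q_\mu(f,g)=q(f,g)-\int_Gfg\,d\mu,\qquad Q_\mu(f)=Q_\mu(f,f),
\]
and let $N(\mu)$ be the maximal dimension of a subspace of $H^1(G)$ on which $Q_\mu\le0$. Harmonic extension from $\supp\mu$ does not increase $Q_\mu$, and it is injective on such a subspace. By the min-max principle, $N(\mu)$ is therefore the number of eigenvalues of $H_\mu$ in $[0,1]$. As $\lambda_k(H_{t\mu})=\lambda_k(H_\mu)/t$, we get
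\begin{equation}\label{eq:mass}
\lmin(G)=\min\{\mu(G)\mid N(\mu)\ge k+1\}.
\end{equation}

\begin{defn}
A minimizer in~\eqref{eq:mass} is called \emph{$k$-extremal}.
\end{defn}

The $k$-extremal measures are precisely the optimal measures multiplied by $\lmin(G)$.

Suppose that $f_0,\dots,f_k\in H^1(G)$ satisfy $f_if_j=0$ for $i\ne j$ and $\|f_i\|_\infty=|f_i(x_i)|=1$. For $\mu=\sum_iq(f_i)\delta_{x_i}$, the form $Q_\mu$ vanishes on their span. Hence
\begin{equation}\label{eq:disjoint}
\lmin(G)\le q(f_0)+\dots+q(f_k).
\end{equation}

For a finite set $W\subset G$ and $g\in\R^W$, let $q_W(g)=\min\{q(f)\mid f|_W=g\}$. If $\supp\mu\subset W$, then $N(\mu)$ is the number of non-positive eigenvalues of the form
\begin{equation}\label{eq:discrete}
Q_{\mu,W}(g)=q_W(g)-\sum_{x\in W}\mu(\{x\})g(x)^2,
\end{equation}
and harmonic extension identifies $\ker Q_{\mu,W}$ with $\ker Q_\mu$. If $W$ also contains $V$, it cuts $G$ into \emph{segments}, and a segment of length $h$ with endpoints $x,y$ contributes $(g(x)-g(y))^2/h$ to $q_W(g)$.

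\begin{lem}\label{lem:strict}
Let $\mu$ be $k$-extremal, let $F\subset H^1(G)$ be a $(k+1)$-dimensional space on which $Q_\mu\le0$, and let $\nu\le\mu$ be a measure. Then some function in $F\cap\ker Q_\mu$ is non-zero in $L^2(G,\nu)$.
\end{lem}

\begin{proof}
Let $T$ be the bounded self-adjoint operator representing $Q_\mu$ on $H^1(G)$. Write $F=F_0\oplus F_1$ with $F_0=F\cap\ker T$. For $0<t<2/\|T\|$ and $0\ne f\in F_1$,
\[
Q_\mu(f-tTf)\le-2t\|Tf\|^2+t^2\|T\|\,\|Tf\|^2<0 .
\]
Thus $Q_\mu$ is negative definite on $F_1'=(1-tT)F_1$, and $F_0\oplus F_1'$ has dimension $k+1$. For small $\varepsilon>0$, the form $Q_{\mu-\varepsilon\nu}$ is still negative definite on $F_1'$. If all functions in $F_0$ vanished $\nu$-almost everywhere, then $F_0$ would lie in its kernel. This would give $N(\mu-\varepsilon\nu)\ge k+1$, contrary to the extremality of $\mu$.
\end{proof}

\section{Optimal measures and billiards}\label{sec:billiards}

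\subsection{Finiteness of the support}
We begin with the bound in~\eqref{eq:main} which does not depend on the graph.

\begin{thm}\label{thm:finite}
Every $k$-extremal measure $\mu$ satisfies $N(\mu)=k+1$ and
\[
k+1\le\#\supp\mu\le\frac{k(k+3)}{2}.
\]
\end{thm}

\begin{proof}
The lower bound is clear. Let $f_0=1,f_1,\dots,f_k$ be orthogonal eigenfunctions of $H_\mu$ for $\lambda_0,\dots,\lambda_k\le1$, and let $F$ be their span. There are $d=k(k+3)/2$ pairs $(i,j)\ne(0,0)$ with $0\le i\le j\le k$.

If $\#\supp\mu>d$, we can choose $d+1$ disjoint Borel sets of positive measure. Some non-trivial linear combination $\eta$ of their indicator functions satisfies $\int f_if_j\eta\,d\mu=0$ for all these pairs. We may assume that $|\eta|\le1/2$ and $\int\eta\,d\mu\le0$.

Put $\mu'=(1+\eta)\mu$. In the basis $(f_i)$ of $F$, the forms $Q_\mu$ and $Q_{\mu'}$ have the same diagonal matrix, except possibly for the entry $Q_{\mu'}(f_0)=-\mu'(G)<0$. Hence $Q_{\mu'}\le0$ on $F$. Since $\mu'(G)\le\mu(G)$, the measure $\mu'$ is $k$-extremal.

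Let $f\in F\cap\ker Q_{\mu'}$. Then $f$ is a combination of those $f_i$ for which $\lambda_i=1$, so $f$ also belongs to $\ker Q_\mu$. Subtracting the two equations gives $\int fg\eta\,d\mu=0$ for all $g\in H^1(G)$. Consequently, $f\eta=0$ holds $\mu$-almost everywhere. This contradicts Lemma~\ref{lem:strict}, applied to $\mu'$ and $\nu=|\eta|\mu\le\mu'$.

Finally, if $N(\mu)\ge k+2$, then $Q_\mu\le0$ on a $(k+1)$-dimensional space of functions vanishing at a given atom. This atom could be deleted, which is impossible.
\end{proof}

\subsection{The billiard of an extremal measure}
For a function $u$ and an edge $e$ at a vertex $v$, we denote by $u_e'(v)$ the derivative pointing into $e$.

\begin{thm}\label{thm:billiard}
Let $\mu$ be $k$-extremal with support $X$. There is a map $u=(u_1,\dots,u_m)\colon G\to\R^m$ with components in $\ker Q_\mu$ and the following properties.
\begin{enumerate}
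\item[(i)] $|u|=1$ on $X$ and $|u|\le1$ on $G$.
\item[(ii)] On each edge $e$, the map $u$ is affine between the atoms and has constant speed $s_e$. At an atom $x$ in the interior of $e$, it is reflected by the unit sphere:
\[
u'(x+)=u'(x-)-\mu(\{x\})u(x),\qquad\mu(\{x\})=2\langle u'(x-),u(x)\rangle .
\]
\item[(iii)] $\sum_{e\sim v}u_e'(v)=0$ for all $v\in V\setminus X$.
\item[(iv)] $\mu(G)=\sum_es_e^2\,\ell(e)$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $A=Q_{\mu,V\cup X}$ and $K=\ker A$. The form $A$ depends smoothly on the masses of the atoms and on the positions of the atoms in $X\setminus V$. We consider the variations of these parameters which preserve the total mass. The corresponding derivatives $\dot A|_K$ form a linear space $\mathcal D$ of quadratic forms on $K$.

We claim that $K\neq0$ and that $\mathcal D$ contains no negative definite form. Otherwise, let $A_t$ be the corresponding variation, taken to be constant if $K=0$, and let $F_-$ be the negative spectral subspace of $A$. On $F_-\oplus K$, the form $A_t$ has diagonal blocks $A|_{F_-}+O(t)$ and $t\dot A|_K+O(t^2)$, and off-diagonal blocks $O(t)$. It is therefore negative definite for small $t>0$. It remains so if the measure is multiplied by a constant slightly less than one. Since $\dim(F_-\oplus K)=k+1$, this contradicts extremality.

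By the Hahn--Banach theorem, $\mathcal D$ is annihilated by a non-zero positive semidefinite tensor $\sum_iu_i\otimes u_i$ with $u_i\in K$. In other words, $\sum_i\dot A(u_i)=0$ for all variations above. We extend $u=(u_i)$ harmonically to $G$.

Transferring mass between two atoms shows that $|u|$ is constant on $X$. The constant is non-zero, because $u$ is harmonic outside $X$ and $u\ne0$. After normalization, (i) follows from the maximum principle.

Moving an atom $x\in X\setminus V$ lengthens one adjacent segment and shortens the other one. The derivative of $\sum_iA(u_i)$ under this variation is $|u'(x+)|^2-|u'(x-)|^2$, so the speed is constant on each edge. The first identity in~(ii) is the equation $u_i\in\ker Q_\mu$ at $x$, and the second follows from it by comparing norms. Property~(iii) is harmonicity at $v$. Finally, $q(u)=\int|u|^2d\mu=\mu(G)$, which is~(iv).
\end{proof}

\begin{lem}\label{lem:spacing}
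In the setting of Theorem~\ref{thm:billiard}, let $e$ be an edge with an atom in its interior. Then $s_e>0$, and there is an angle $\vartheta_e\in(0,\pi]$ such that the following holds with $\gamma_e=\sin(\vartheta_e/2)$.
\begin{enumerate}
\item[(i)] At the atoms in $[0,\ell(e)]$, the left limit of $\langle u,u'\rangle$ is $s_e\gamma_e$ and the right limit is $-s_e\gamma_e$, whenever these limits are defined.
\item[(ii)] Consecutive atoms in $[0,\ell(e)]$ have distance $h_e=2\gamma_e/s_e$, and all atoms in $(0,\ell(e))$ have mass $(2-2\cos\vartheta_e)/h_e$.
\end{enumerate}
\end{lem}

\begin{proof}
At an interior atom, $\langle u'(x-),u(x)\rangle>0$. Thus $s_e>0$, and the line along which $u$ moves has distance less than one from the origin. This distance is preserved by the reflections, and we write it as $\cos(\vartheta_e/2)$. Then~(i) follows from Theorem~\ref{thm:billiard}(i). Between two atoms, $\langle u,u'\rangle$ has derivative $s_e^2$, which gives the value of $h_e$. The mass of an interior atom is $2s_e\gamma_e=4\gamma_e^2/h_e$.
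\end{proof}

\begin{ex}[Circle]
Let $G$ be a circle, with its vertex placed outside $X$. By Theorem~\ref{thm:billiard}(iii), $u$ is a periodic billiard trajectory. Hence an optimal measure is uniform on $n\ge k+1$ equidistant points. Its $k$-th eigenvalue is $4n^2\sin^2(\pi\lceil k/2\rceil/n)/L$, which is strictly increasing in $n$. So $n=k+1$, and
\[
\lmin(G)=\frac{4(k+1)^2}{L}\cdot\begin{cases}1,&k\text{ odd},\\ \cos^2\frac{\pi}{2(k+1)},&k\text{ even}.\end{cases}
\]
\end{ex}

\section{The number of atoms}\label{sec:number}

In this section, $\mu$ is a $k$-extremal measure with support $X$ and billiard $u$. For an edge $e$, let $p_e+1$ be the number of atoms in $[0,\ell(e)]$. An atom at the vertex of a loop is counted at both ends.

\subsection{A bound via the number of edges}
The next proposition forces trajectories with many reflections to stay close to a diameter.

\begin{prop}\label{prop:angle}
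If $p_e\ge2$, then $p_e(\pi-\vartheta_e)\le\pi$.
\end{prop}

\begin{proof}
Write $h=h_e$ and $\varepsilon=\pi-\vartheta_e\in[0,\pi)$, and assume that $p_e\varepsilon>\pi$. Let $p$ be the smallest integer with $p\varepsilon>\pi$, so that $2\le p\le p_e$. Choose consecutive atoms $x_0<\dots<x_p$ in $[0,\ell(e)]$ and set
\[
f_j=(-1)^j\cos\big((j-p/2)\varepsilon\big),\qquad j=0,\dots,p.
\]
Since $(p-1)\varepsilon\le\pi<p\varepsilon<2\pi$, the cosine is negative for $j\in\{0,p\}$ and positive otherwise. Hence no $f_j$ vanishes, and
\begin{equation}\label{eq:f}
f_0f_1>0,\qquad f_{p-j}=(-1)^pf_j,\qquad f_{j-1}+f_{j+1}=2f_j\cos\vartheta_e .
\end{equation}

We deform $\mu$ as follows. For small $t>0$, translate $x_1,\dots,x_{p-1}$ by $t$. The lengths $h_j$ of the segments $[x_j,x_{j+1}]$ become $h_0=h+t$, $h_{p-1}=h-t$, and $h_j=h$ otherwise. For $j\in\{0,p-1\}$, put $\delta_j=1/h_j-1/h$ and add the masses
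\[
\delta_j\Big(1-\frac{f_{j+1}}{f_j}\Big)\ \text{ at }x_j,\qquad\delta_j\Big(1-\frac{f_j}{f_{j+1}}\Big)\ \text{ at }x_{j+1}.
\]
If $t$ is small, the result is a positive measure $\mu_t$ with the same number of atoms. By~\eqref{eq:f},
\begin{equation}\label{eq:gain}
\mu_t(G)-\mu(G)=-\frac{(f_0-f_1)^2}{f_0f_1}\Big(\frac1{h+t}+\frac1{h-t}-\frac2h\Big)\le0 .
\end{equation}

Next we show that $N(\mu_t)=N(\mu)$. Let $A_t$ be the form~\eqref{eq:discrete} of $\mu_t$ on the union of $V$ and $\supp\mu_t$. For a vector $\varphi$, write $\varphi_j=\varphi(x_j)=f_jg_j$. We have the identity
\[
(\varphi_{j+1}-\varphi_j)^2=f_jf_{j+1}(g_{j+1}-g_j)^2+\Big(1-\frac{f_{j+1}}{f_j}\Big)\varphi_j^2+\Big(1-\frac{f_j}{f_{j+1}}\Big)\varphi_{j+1}^2 .
\]
We divide it by $h_j$ and insert it into $A_t$. By the choice of the added masses, the resulting coefficients of the terms $\varphi_j^2$ do not depend on $t$. For $0<j<p$ they vanish, by~\eqref{eq:f} and Lemma~\ref{lem:spacing}(ii). Therefore
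\[
A_t(\varphi)=B(\varphi)+\sum_{j=0}^{p-1}\frac{f_jf_{j+1}}{h_j}(g_{j+1}-g_j)^2,
\]
where the form $B$ depends neither on $t$ nor on $\varphi_1,\dots,\varphi_{p-1}$.

It follows that $\varphi\in\ker A_t$ if and only if $I=f_jf_{j+1}(g_{j+1}-g_j)/h_j$ is independent of $j$ and
\[
B(\varphi,\psi)+I\Big(\frac{\psi(x_p)}{f_p}-\frac{\psi(x_0)}{f_0}\Big)=0\qquad\text{for all }\psi .
\]
The first condition determines $\varphi_1,\dots,\varphi_{p-1}$ from $I$ and $g_0$, subject to the single constraint
\[
g_p-g_0=I\sum_{j=0}^{p-1}\frac{h_j}{f_jf_{j+1}} .
\]
Since $f_0f_1=f_{p-1}f_p$, the last sum does not depend on $t$. Thus $\dim\ker A_t$ is constant. By continuity of the eigenvalues, so is $N(\mu_t)$.

In view of~\eqref{eq:gain}, the measure $\mu_t$ is $k$-extremal. However, its atoms on $e$ are not equidistant, which contradicts Lemma~\ref{lem:spacing}(ii).
\end{proof}

\begin{thm}\label{thm:edges}
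Every $k$-extremal measure has at most $k+1+2\,\#E$ atoms.
\end{thm}

\begin{proof}
Let $e$ be an edge with atoms $x_0<\dots<x_p$, where $p=p_e\ge2$. Consider the functions which are affine between these atoms and vanish outside $(x_0,x_p)$. By Lemma~\ref{lem:spacing}(ii), the restriction of $Q_\mu$ to them is the tridiagonal matrix of size $p-1$ with diagonal entries $2\cos\vartheta_e/h_e$ and off-diagonal entries $-1/h_e$. Its largest eigenvalue is
\[
\frac2{h_e}\Big(\cos\vartheta_e+\cos\frac\pi p\Big),
\]
which is non-positive by Proposition~\ref{prop:angle}. The spaces belonging to different edges are $Q_\mu$-orthogonal, and their dimensions add up to at least $\#X-2\,\#E$. Hence $\#X-2\,\#E\le N(\mu)=k+1$.
\end{proof}

\subsection{Large indices}
For large $k$, the length of the billiard can be estimated from both sides with an error less than one. This determines the number of atoms exactly.

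\begin{thm}\label{thm:large}
Suppose that $k$ satisfies~\eqref{eq:threshold}. Then every $k$-extremal measure has exactly $k+1$ atoms. Moreover, each leaf is an atom, and no vertex of degree at least three is an atom.
\end{thm}

\begin{proof}
Put $m=\#E$ and $\rho=L/\ell_{\min}$, so that $k\ge1000m^2\rho$. Let $b$ be the number of leaves and $\Lambda=2(k+1)-b\ge k$. We have
\[
\sum_{x\in X}\deg(x)\ge2\,\#X-b\ge\Lambda,
\]
and both inequalities are equalities exactly when the assertions of the theorem hold. It therefore suffices to prove that
\begin{equation}\label{eq:goal}
\sum_{x\in X}\deg(x)<\Lambda+1 .
\end{equation}

We first bound the mass from above. Let $b_e\in\{0,1,2\}$ be the number of leaves on $e$. The numbers $(\Lambda\ell(e)/L+b_e)/2$ add up to $k+1$, and we round them to integers $j_e$ with the same sum. Then
\[
r_e:=2j_e-b_e=\frac{\Lambda\ell(e)}{L}+\theta_e,\qquad|\theta_e|\le2,\qquad\sum_e\theta_e=0 .
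\]
Divide $e$ into $r_e$ equal parts. Consider the piecewise affine function which alternates between $0$ and $1$ at the division points, takes the value $1$ at leaves, and vanishes at all other vertices. On $e$ it has energy $r_e^2/\ell(e)$ and splits into $j_e$ functions as in~\eqref{eq:disjoint}. Hence
\begin{equation}\label{eq:upper}
L\,\mu(G)\le L\sum_e\frac{r_e^2}{\ell(e)}=\Lambda^2+L\sum_e\frac{\theta_e^2}{\ell(e)}\le\Lambda^2+4m\rho .
\end{equation}

Next we show that the speeds are almost equal. Let $s=L^{-1}\sum_es_e\ell(e)$ be the mean speed. If $p_e\ge2$, Proposition~\ref{prop:angle} gives
\begin{equation}\label{eq:gamma}
\gamma_e\ge\cos\frac{\pi}{2p_e}\ge1-\frac{\pi^2}{8p_e^2},
\end{equation}
and so $s_e\ell(e)\ge2p_e\gamma_e\ge2p_e-2$. The bound $s_e\ell(e)\ge2p_e-2$ is trivial for $p_e\le1$. Summing over the edges, we get $sL\ge2(k+1)-4m\ge k$. By Theorem~\ref{thm:billiard}(iv) and~\eqref{eq:upper},
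\[
0\le L\sum_e\ell(e)(s_e-s)^2=L\,\mu(G)-(sL)^2\le16m(k+1)+4m\rho\le36mk .
\]
As $\sum_e1/\ell(e)\le m\rho/L$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:speeds}
\sum_e\Big|\frac{s_e}{s}-1\Big|\le6m\sqrt{\rho/k}<\frac15 .
\end{equation}
We also see that
\begin{equation}\label{eq:sL}
sL\le\sqrt{L\,\mu(G)}\le\Lambda+\frac{2m\rho}{\Lambda}<\Lambda+\frac1{100}.
\end{equation}
By~\eqref{eq:speeds}, $s_e\ell(e)\ge\frac45k/\rho\ge800m^2$ for every edge. The edge $e$ consists of at most $p_e+2$ segments, whose images under $u$ have length at most two. Hence $p_e\ge398m^2$.

It remains to compute the length of the billiard. Let $n_e$ be twice the number of atoms in $(0,\ell(e))$ plus the number of ends of $e$ lying in $X$. Then $\sum_en_e=\sum_{x\in X}\deg(x)$ and $n_e\le2p_e+2$. Between atoms, $\langle u,u'\rangle/s_e$ has derivative $s_e$. Integrating and using Lemma~\ref{lem:spacing}(i), we obtain
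\begin{equation}\label{eq:length}
sL=\sum_e\gamma_en_e-\sum_{v\in V\setminus X}\ \sum_{e\sim v}\frac{\langle u(v),u_e'(v)\rangle}{s_e}.
\end{equation}
By Theorem~\ref{thm:billiard}(iii), we may replace $1/s_e$ with $1/s_e-1/s$ in the double sum. Its modulus is thus at most $2\sum_e|1-s_e/s|<2/5$. Moreover, \eqref{eq:gamma} gives
\[
\sum_e(1-\gamma_e)n_e\le\sum_e\frac3{p_e}<\frac1{100}.
\]
Together with~\eqref{eq:sL} and~\eqref{eq:length}, this proves~\eqref{eq:goal}.
\end{proof}

The last assertion of Theorem~\ref{thm:large} is the counterpart of~\cite[Theorem~6.1]{nn}, which excludes atoms at branch points for $k=1$.

\section{Trees and spectral partitioning}\label{sec:trees}

\subsection{The conjecture on trees}
For a non-empty open set $\Omega\subsetneq G$, let
\[
\kappa(\Omega)=\inf\{q(f)\mid f\in H^1_0(\Omega),\ \|f\|_\infty=1\}.
\]
Interchanging two infima shows that $\kappa(\Omega)$ is the infimum of the lowest Dirichlet eigenvalue on $\Omega$ over all probability measures on $\Omega$. In~\cite{nn}, a weighted $n$-partition consists of $n$ closed connected sets $G_i$ with disjoint interiors and of weights $\omega_i>0$ with sum one. Its energy is $\max_i\kappa(\inn G_i)/\omega_i$, and $\cL_n(G)$ denotes the infimum of these energies. Optimizing the weights and passing to components and closures, we find that for $n\ge2$
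\[
\cL_n(G)=\min\big\{\kappa(\Omega_1)+\dots+\kappa(\Omega_n)\ \big|\ \Omega_i\text{ open, non-empty and disjoint}\big\}.
\]
The minimum is attained, since bounded sequences in $H^1(G)$ have uniformly convergent subsequences.

Conjecture~1 in~\cite{nn} states the following: if $(G_i,\omega_i)$ is a minimizing partition for $\cL_{k+1}(G)$ and $\kappa(\inn G_i)$ is realized by the measure $\delta_{x_i}$, then $\sum_i\omega_i\delta_{x_i}$ is optimal for $\lambda_k$.

\begin{thm}\label{thm:trees}
If $k>\beta$, then
\[
\cL_{k+1-\beta}(G)\le\lmin(G)\le\cL_{k+1}(G).
\]
If $G$ is a tree, then the above conjecture holds, and every $k$-extremal measure has exactly $k+1$ atoms.
\end{thm}

Before proving the theorem, we need a lemma. Fix a measure $\mu$ with finite support $X$ and write $Q=Q_\mu$. For an open set $\Omega$ with finite boundary, let $N(\Omega)$ be the maximal dimension of a subspace of $H^1_0(\Omega)$ on which $Q\le0$. The form $Q$ is a compact perturbation of the scalar product of $H^1(G)$. Hence $N(\Omega)$ is also the minimal codimension of a closed subspace of $H^1_0(\Omega)$ on which $Q$ is positive definite, and $Q$ is coercive on any such subspace. In particular, $N$ is additive over connected components.

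\begin{lem}\label{lem:tree}
If $\Omega$ contains no cycle, then it contains $N(\Omega)$ disjoint open sets $\Omega_i$ with $N(\Omega_i)\ge1$.
\end{lem}

\begin{proof}
We use induction on $N(\Omega)$, and we may assume that $\Omega$ is connected and $N(\Omega)\ge2$. Fix $o\in\Omega$. By a \emph{branch at $x\in\Omega$} we mean a component of $\Omega\setminus\{x\}$ which does not contain $o$. Since $N(\Omega\setminus\{o\})\ge1$, some branch at $o$ has $N\ge1$. Among the branches with $N\ge1$ at points of the finite set $W=(V\cup X\cup\{o\})\cap\Omega$, choose one which is minimal under inclusion. It contains an atom, so it begins with a segment $(x',y)$ between two neighboring points of $W$. All branches at $y$ have $N=0$.

For $x\in[x',y)$, let $B_x$ be the branch at $x$ containing $y$. The form $Q$ is positive definite on $P_x=\{f\in H^1_0(B_x)\mid f(y)=0\}$. Its minimum over the functions $f\in H^1_0(B_x)$ with $f(y)=1$ equals $|x-y|^{-1}-c$, where $c$ does not depend on $x$. This minimum is non-positive for $x=x'$, so it vanishes for some $x\in[x',y)$. Fix this $x$, and let $f$ be the corresponding minimizer. Then $N(B_x)=1$, and $f$ is $Q$-orthogonal to $H^1_0(B_x)$. Since $f$ has slope $|x-y|^{-1}$ on $(x,y)$,
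\begin{equation}\label{eq:coupling}
Q(f,g)=-\frac{g(x)}{|x-y|},\qquad g\in H^1_0(\Omega).
\end{equation}

Put $\Omega'=\Omega\setminus(B_x\cup\{x\})$, and choose a closed subspace $P'\subset H^1_0(\Omega')$ of codimension $N(\Omega')$ on which $Q$ is positive definite. Take $g\in H^1_0(\Omega)$ with $g(x)=1$ which is $Q$-orthogonal to $P_x\oplus P'$. By~\eqref{eq:coupling}, $g-tf$ is also $Q$-orthogonal to this space, and $Q(g-tf)>0$ for large $t$. Thus $Q$ is positive definite on $P_x\oplus P'\oplus\R(g-tf)$, which has codimension $N(\Omega')+1$ in $H^1_0(\Omega)$. Since also $N(\Omega)\ge N(B_x)+N(\Omega')$, we get $N(\Omega')=N(\Omega)-1$. We apply the induction hypothesis to $\Omega'$ and add the set $B_x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
The upper bound follows from~\eqref{eq:disjoint}. Let $\mu$ be $k$-extremal. Removing $\beta$ suitable points from $G$ leaves an open set $\Omega$ without cycles, and $N(\Omega)\ge k+1-\beta$. By Lemma~\ref{lem:tree}, there are $k+1-\beta$ disjoint open sets $\Omega_i$ and functions $f_i\in H^1_0(\Omega_i)$ with $\|f_i\|_\infty=1$ and $Q_\mu(f_i)\le0$. Hence
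\begin{equation}\label{eq:chain}
\kappa(\Omega_i)\le q(f_i)\le\int_Gf_i^2\,d\mu\le\mu(\Omega_i),
\end{equation}
and the lower bound follows by summation.

Let $G$ be a tree. Then $\lmin(G)=\cL_{k+1}(G)$. Consequently, equality holds throughout~\eqref{eq:chain}, and $\mu$ has no mass outside the sets $\Omega_i$. If $x\in\Omega_i$ is an atom, then $|f_i(x)|=1$, and $f_i$ minimizes $q$ among the functions in $H^1_0(\Omega_i)$ with the same value at $x$. Thus $f_i$ is harmonic on $\Omega_i\setminus\{x\}$. If $\Omega_i$ contained two atoms, $f_i$ would be harmonic on all of $\Omega_i$, which would give $q(f_i)=0$. This is impossible, so $\mu$ has exactly $k+1$ atoms.

Finally, let $G_i$, $\omega_i$ and $x_i$ be as in the conjecture. There are functions $g_i\in H^1_0(\inn G_i)$ with $g_i(x_i)=1$ and $q(g_i)=\kappa(\inn G_i)\le\omega_i\cL_{k+1}(G)$. Testing with their span shows that the $k$-th eigenvalue for the measure $\sum_i\omega_i\delta_{x_i}$ is at most $\cL_{k+1}(G)=\lmin(G)$.
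\end{proof}

\subsection{A formula for the optimal eigenvalues}
Once the number of atoms is known, their masses can be eliminated by convex duality.

\begin{cor}\label{cor:formula}
Formula~\eqref{eq:formula} holds if $G$ is a tree or if $k$ satisfies~\eqref{eq:threshold}.
\end{cor}

\begin{proof}
Let $\#X=k+1$, and let $A$ be the matrix of $q_X$. A measure on $X$ has $N(\mu)=k+1$ if and only if $D-A\ge0$, where $D$ is the diagonal matrix of its masses. By semidefinite duality, in the form used for the maximum cut problem~\cite{dp,gw},
\[
\min\{\operatorname{tr}D\mid D\text{ diagonal},\ D-A\ge0\}=\max\{\operatorname{tr}(AY)\mid Y\ge0,\ Y_{xx}=1\text{ for }x\in X\}.
\]
The matrices $Y$ are the Gram matrices of unit vectors $u(x)\in\R^{k+1}$, and $\operatorname{tr}(AY)$ is the energy of the harmonic extension of $u$. The claim now follows from~\eqref{eq:mass} and Theorems~\ref{thm:large} and~\ref{thm:trees}.
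\end{proof}

\section{Counterexamples}\label{sec:counter}

The examples are built from a bipartite graph whose largest eigenvalue is isolated. A measure with $k+1$ atoms has to pay for this eigenvalue, whereas one additional atom allows us to leave it above $\lambda_k$.

Set $d=20$, $n=2^d$ and $l=d+1$. Take the $d$-dimensional hypercube graph with edges of length one, and attach a pendant edge of length $l$, called a \emph{leg}, to each of its $n$ vertices. The resulting metric graph $C$ has $11n$ edges. For $p\ge1$, let $G_p$ consist of $p$ copies of $C$, glued together at one vertex $o$ of their hypercubes, and let
\[
k_p=p(n-2)-1 .
\]

\begin{thm}\label{thm:counter}
Let $G=G_p$ and $k=k_p$. Then $k\le\#E$, and every optimal measure has at least $k+1+2^{-43}\,\#E$ atoms. Moreover, every probability measure $\mu$ with at most $k+1$ atoms and no further mass satisfies
\[
\lambda_k(H_\mu)\ge(1+2^{-15})\,\lmin(G).
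\]
In particular, \cite[Conjecture~1]{nn} and formula~\eqref{eq:formula} fail for $G_p$.
\end{thm}

The proof consists in comparing the two constants
\[
a=\Big(l+\frac1{2d}\Big)^{-1},\qquad a'=\Big(l+\frac1{2d-2}\Big)^{-1}=\Big(1-\frac1{15980}\Big)a .
\]
Note that $a<1/l$ and $a'n\le a(n-65)$.

\begin{lem}\label{lem:cellupper}
We have $\lambda_{k_p}^{\min}(G_p)\le ap(n-65)$.
\end{lem}

\begin{proof}
The graph Laplacian of the hypercube has the eigenvalues $2i$ with multiplicities $\binom di$, for $i=0,\dots,d$. Let $\phi$ be an eigenvector with eigenvalue $\lambda$. The edgewise affine function which equals $\phi$ on the vertices of the hypercube and $(1+l\lambda)\phi$ on the corresponding leaves is harmonic outside the set $Z$ of leaves of $C$. Hence $q_Z$ has the eigenvalues $\lambda/(1+l\lambda)$, and all but one of them are at most $a'$.

The measure with mass $a'$ at each leaf of $C$ therefore has $N=n-1$. We place this measure on every copy of $C$ and use only functions vanishing at $o$. This gives a measure on $G_p$ with $N\ge p(n-2)$ and mass $pa'n$.
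\end{proof}

\begin{lem}\label{lem:celllower}
Let $\mu$ be a measure on $C$ with finite support $X$, and let $j$ be the number of positive eigenvalues of $Q_{\mu,X}$. Then
\[
\mu(C)\ge a\big(2\,\#X-n-2-26nj\big).
\]
\end{lem}

\begin{proof}
Suppose first that $j=0$. If $Y\subset X$ and $g\colon Y\to\{\pm1\}$ is extended by zero to $X$, then
\begin{equation}\label{eq:signs}
\mu(Y)\ge q_X(g)\ge q_Y(g).
\end{equation}
In particular, two atoms at distance at most $l$ have total mass at least $4/l>4a$. This applies to any two atoms on the same leg, and also to any two atoms in the hypercube, whose diameter is at most $d+1=l$. Here we regard the base point of a leg as part of the hypercube. We remove such pairs as long as possible, say $P$ of them. There remain at most one atom in the hypercube and a set $Y$ of $t$ atoms on different legs. Thus $\#X\le2P+t+1$.

Define $g\colon Y\to\{\pm1\}$ according to the bipartition of the hypercube, and let $f\in H^1(C)$ extend $g$. At least $nd/2-(n-t)d=d(2t-n)/2$ edges $vw$ of the hypercube are such that the legs $e_v$ and $e_w$ both meet $Y$. For each of them, the Cauchy--Schwarz inequality gives
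\[
\frac1d\int_{e_v}|f'|^2dx+\int_{vw}|f'|^2dx+\frac1d\int_{e_w}|f'|^2dx\ge\frac4{2dl+1}.
\]
Every leg occurs in at most $d$ of these inequalities. Summing them, we obtain $q_Y(g)\ge a(2t-n)$. By~\eqref{eq:signs},
\[
\mu(C)\ge4aP+a(2t-n)\ge a(2\,\#X-n-2).
\]

Now let $j\ge1$. Assign each atom to one edge containing it, and group the atoms of each edge into consecutive pairs, with at most one atom left over. This produces at least $(\#X-11n)/2$ pairs, which span intervals of length at most $l$ with disjoint interiors. To the $i$-th pair we associate the function $g_i$ on $X$ which takes the values $1$ and $-1$ on the pair and vanishes elsewhere. Then
\[
q_X\Big(\sum_it_ig_i\Big)\ge\frac4l\sum_it_i^2 .
\]
Hence at most $j$ pairs have mass less than $4/l$, and the others have mass greater than $4a$. It follows that
\[
\mu(C)\ge4a\Big(\frac{\#X-11n}2-j\Big)\ge a(2\,\#X-26nj).\qedhere
\]
\end{proof}

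\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $\mu$ be a measure on $G_p$ with finite support $X$ and $N(\mu)=k+1$. Write $\#X=k+1+j$, so that $Q_{\mu,X}$ has $j$ positive eigenvalues. Let $X_i$ be the part of $X\setminus\{o\}$ in the $i$-th copy of $C$. We regard $\mu|_{X_i}$ as a measure on $C$, and denote by $j_i$ the corresponding number in Lemma~\ref{lem:celllower}. If $X_i$ is empty, we put $j_i=0$, and the lemma holds trivially.

Separating the copies can only lower the energy. On functions vanishing at $o$, the form $Q_{\mu,X}$ thus dominates the direct sum of the forms of the copies. Hence $\sum_ij_i\le j$. Since $\sum_i\#X_i\ge k$, Lemma~\ref{lem:celllower} yields
\begin{equation}\label{eq:total}
\mu(G_p)\ge a\big(2k-p(n+2)-26nj\big)\ge a\big(p(n-8)-26nj\big).
\end{equation}

By Theorem~\ref{thm:finite}, this applies to every $k$-extremal measure. Comparison with Lemma~\ref{lem:cellupper} gives $26nj\ge57p$. As $\#E=11np\ge k$, we conclude that
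\[
j\ge\frac{2p}{n}=\frac{2\,\#E}{11n^2}\ge2^{-43}\,\#E .
\]

Finally, let $\mu$ be a probability measure supported on at most $k+1$ points. If there are fewer than $k+1$, then $\lambda_k(H_\mu)=\infty$. Otherwise, \eqref{eq:total} applies to the measure $\lambda_k(H_\mu)\mu$ with $j=0$. Together with Lemma~\ref{lem:cellupper}, this gives
\[
\frac{\lambda_k(H_\mu)}{\lmin(G_p)}\ge\frac{n-8}{n-65}\ge1+2^{-15}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{bl}
R.\ Band and G.\ L\'evy, {\em Quantum graphs which optimize the spectral gap}, Ann.\ Henri Poincar\'e \textbf{18}, 3269--3323 (2017).

\bibitem{berkolaiko}
G.\ Berkolaiko, {\em A lower bound for nodal count on discrete and metric graphs}, Commun.\ Math.\ Phys.\ \textbf{278}, 803--819 (2008).

\bibitem{cao}
D.\ H.\ Cao, {\em Geodesic nets via eigenvalue optimisation}, preprint, \arxiv{2508.16331} (2025).

\bibitem{cp}
B.\ Colbois and L.\ Provenzano, {\em Eigenvalues of elliptic operators with density}, Calc.\ Var.\ \textbf{57}, article no.~36 (2018).

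\bibitem{dp}
C.\ Delorme and S.\ Poljak, {\em Laplacian eigenvalues and the maximum cut problem}, Math.\ Program.\ \textbf{62}, 557--574 (1993).

\bibitem{ei}
A.\ El Soufi and S.\ Ilias, {\em Laplacian eigenvalue functionals and metric deformations on compact manifolds}, J.\ Geom.\ Phys.\ \textbf{58}, 89--104 (2008).

\bibitem{gw}
M.\ X.\ Goemans and D.\ P.\ Williamson, {\em Improved approximation algorithms for maximum cut and satisfiability problems using semidefinite programming}, J.\ ACM \textbf{42}, 1115--1145 (1995).

\bibitem{john}
F.\ John, {\em Extremum problems with inequalities as subsidiary conditions}, in: Studies and Essays Presented to R.\ Courant on his 60th Birthday, Interscience, New York, 187--204 (1948).

\bibitem{knpp}
M.\ Karpukhin, N.\ Nadirashvili, A.\ V.\ Penskoi and I.\ Polterovich, {\em Conformally maximal metrics for Laplace eigenvalues on surfaces}, Surv.\ Differ.\ Geom.\ \textbf{24}, 205--256 (2022).

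\bibitem{kklm}
J.\ B.\ Kennedy, P.\ Kurasov, C.\ L\'ena and D.\ Mugnolo, {\em A theory of spectral partitions of metric graphs}, Calc.\ Var.\ \textbf{60}, article no.~61 (2021).

\bibitem{kokarev}
G.\ Kokarev, {\em Variational aspects of Laplace eigenvalues on Riemannian surfaces}, Adv.\ Math.\ \textbf{258}, 191--239 (2014).

\bibitem{krein}
M.\ G.\ Krein, {\em On certain problems on the maximum and minimum of characteristic values and on the Lyapunov zones of stability}, Amer.\ Math.\ Soc.\ Transl.\ (2) \textbf{1}, 163--187 (1955).

\bibitem{mahler}
K.\ Mahler, {\em Ein Minimalproblem f\"ur konvexe Polygone}, Mathematica (Zutphen) B \textbf{7}, 118--127 (1939).

\bibitem{miclo}
L.\ Miclo, {\em On eigenfunctions of Markov processes on trees}, Probab.\ Theory Relat.\ Fields \textbf{142}, 561--594 (2008).

\bibitem{nn}
K.\ Naderi and N.\ Nicolussi, {\em Optimal eigenvalues on a metric graph with densities}, J.\ London Math.\ Soc., DOI 10.1112/jlms.70714, \arxiv{2512.20508}.

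\bibitem{petrides}
R.\ Petrides, {\em On the existence of metrics which maximize Laplace eigenvalues on surfaces}, Int.\ Math.\ Res.\ Not.\ \textbf{2018}, no.~14, 4261--4355 (2018).

\end{thebibliography}

\end{document}
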